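# A three-term asymptotic formula for Salem numbers of fixed degree, with optimal error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götze and Gusakova counted Salem numbers $\alpha\le Q$ of degree $2m+2$, with conjugates in prescribed arcs, up to an error $O(Q^m)$. We find the next two terms: a periodic multiple of $Q^m$ and a constant multiple of $Q^{m-1/2}$. For the total count with $m\ge2$, both terms are nonzero, and the remainder is $O(Q^{m-1}\log^2Q)$ but not $o(Q^{m-1})$. With prescribed arcs, the remainder is $O(Q^{m-1+\varepsilon})$ for almost all endpoints and for all endpoints with algebraic cosine.

## 1. Introduction

For $m\ge1$, let $\mathrm{Sal}_m(Q)$ be the set of Salem numbers $\alpha\le Q$ of degree $2m+2$. The conjugates of $\alpha$ are $\alpha^{\pm1}$ and $e^{\pm i\theta_1},\dots,e^{\pm i\theta_m}$, with $0<\theta_j<\pi$. For disjoint intervals $I_1,\dots,I_k\subset[0,\pi]$, let $\mathrm{Sal}_{m,k}(Q,I_1,\dots,I_k)$ be the set of tuples $(\alpha,\alpha_1,\dots,\alpha_k)$ in which $\alpha\in\mathrm{Sal}_m(Q)$ and $\alpha_i$ is a conjugate of modulus one with $\arg\alpha_i\in I_i$.

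### Previous results

Götze and Gusakova [GG] proved
$$\#\mathrm{Sal}_m(Q)=\omega_mQ^{m+1}+O(Q^m),\qquad \omega_m=\frac{2^{m(m+1)}}{m+1}\prod_{j=0}^{m-1}\frac{j!^2}{(2j+1)!},\tag{1}$$
and
$$\#\mathrm{Sal}_{m,k}(Q,I_1,\dots,I_k)=\omega_mQ^{m+1}\int_{I_1\times\dots\times I_k}\rho_{m,k}+O(Q^m),\tag{2}$$
where $\rho_{m,k}$ is a correlation function of a Jacobi ensemble.

Akiyama and Pethő [AP] had earlier obtained leading-order asymptotics for Salem polynomials. Later papers [BLMT, Gr, CMRT] count subfamilies arising from hyperbolic orbifolds, and quote (1) for the full count. To my knowledge, the error terms in (1) and (2) have not been improved for any $m\ge2$.

### Notation

Put $e(y)=e^{2\pi iy}$ and $\psi(y)=y-\lfloor y\rfloor-\frac12$, so that $\psi=-\frac12$ at integers. Let $\|y\|$ be the distance from $y$ to $\mathbb Z$. Fractions $p/q$ are reduced, with $q\ge1$.

For $x\in[-2,2]^d$ put
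$$s=s(x)=\sum_i x_i,\quad P_x(z)=\prod_i(z-x_i),\quad \sigma_t=\sigma_t(x)=\operatorname{sign}P_x(t),\quad \Delta(x)=\prod_{i<j}(x_i-x_j).$$
Write
$$\langle F\rangle_d=\frac1{d!}\int_{[-2,2]^d}F(x)\,|\Delta(x)|\,dx,\qquad \langle F\rangle_0=F.$$
Selberg's integral gives $v_d:=\langle1\rangle_d=(d+1)\omega_d$, as in [GG]. Finally, let
$$Z(y)=\frac1{2\sqrt2\,\pi}\sum_{\ell\ge1}\frac{\sin(2\pi\ell y-\pi/4)}{\ell^{3/2}}.$$
For $0<y\le1$ this is the Hurwitz zeta value $\zeta(-\frac12,y)$.

### New results

**Theorem 1.** *Let $m\ge2$. Define*
$$\Psi_m(Q)=-\langle\psi(Q+s)\rangle_m,$$
$$C_m=-\frac8{2m-1}\sideset{}{'}\sum_{t=p/q\in[-2,2]}q^{-3m/2}\Big\langle|P_x(t)|^{1/2}Z\big(-\sigma_tp^{m+1}/q\big)\Big\rangle_{m-2},$$
*where the terms $t=\pm2$ are halved. Then, for $Q\ge2$,*
$$\#\mathrm{Sal}_m(Q)=\omega_mQ^{m+1}+\big(\Psi_m(Q)-4\omega_{m-1}\big)Q^m+C_mQ^{m-1/2}+E_m(Q),$$
*and the following hold.*

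1. $E_m(Q)=O_m(Q^{m-1}\log^2Q)$.
2. *$\Psi_m$ is Lipschitz, $1$-periodic, of mean zero, and not constant.*
3. $C_m>0$.
4. *$E_m(Q)$ is not $o(Q^{m-1})$.*

Thus the exponent $m-1$ is optimal. I do not know whether a logarithmic factor is necessary. In degree six the formula reads
$$\#\mathrm{Sal}_2(Q)=\tfrac{32}9Q^3+\big(\tfrac23B_3(\{Q\})-8\big)Q^2+C_2Q^{3/2}+O(Q\log^2Q),$$
where $B_3$ is the third Bernoulli polynomial.

To treat (2), fix a finite set $\mathcal T$ with $\{0,\pm1,\pm2\}\subset\mathcal T\subset[-2,2]$. A *step weight* is a bounded symmetric function $f$ on $\mathbb R^m$ that vanishes outside $[-2,2]^m$ and is constant on each component of $(\mathbb R\setminus\mathcal T)^m$. Put
$$N_f(Q)=\sum_{\alpha\in\mathrm{Sal}_m(Q)}f(2\cos\theta_1,\dots,2\cos\theta_m).$$
Writing $t\pm0$ for one-sided limits, let $f^*(t,x)=\frac12\big(f(t+0,t+0,x)+f(t-0,t-0,x)\big)$. Define
$$A(f)=\frac{\langle f\rangle_m}{m+1},\qquad \Psi_f(Q)=-\Big\langle f\cdot\Big(\frac sm+\psi(Q+s)\Big)\Big\rangle_m,$$
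$$B(f)=\frac1m\sum_{\tau=p/q\in\mathcal T\cap\mathbb Q}q^{-m}\sum_{\kappa=\pm1}\Big\langle f(\tau+\kappa0,x)\,\psi\big(-\kappa\sigma_\tau p^{m+1}/q\big)\Big\rangle_{m-1},$$
$$C(f)=-\frac8{2m-1}\sum_{t=p/q\in[-2,2]}q^{-3m/2}\Big\langle f^*(t,x)|P_x(t)|^{1/2}Z\big(-\sigma_tp^{m+1}/q\big)\Big\rangle_{m-2}.$$
The last series converges absolutely for $m\ge2$. For $m=1$ we set $C(f)=0$.

**Theorem 2.** *Let $m\ge1$ and let $f$ be a step weight. For $Q\ge2$ and every integer $1\le K\le Q$,*
$$N_f(Q)=A(f)Q^{m+1}+\big(\Psi_f(Q)+B(f)\big)Q^m+C(f)Q^{m-1/2}+E_f(Q),$$
*where*
$$E_f(Q)\ll_{m,f,\mathcal T}\frac{Q^m}K+Q^{m-1}\big(\log^2Q+D(K)\big),\qquad D(K)=\sum_{\tau\in\mathcal T\setminus\mathbb Q}\ \sum_{h=1}^K\frac1{h\|h\tau\|}.$$

The left side of (2) is $N_f(Q)$ for the weight $f(x)=\prod_{i=1}^k\#\{j:x_j\in2\cos I_i\}$ on $[-2,2]^m$. Here $\mathcal T$ consists of $0,\pm1,\pm2$ and the numbers $2\cos\theta$, with $\theta$ an endpoint of some $I_i$. The next statement therefore sharpens (2).

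**Corollary 3.**

1. *For every step weight, $E_f(Q)=o(Q^m)$.*
2. *If $\mathcal T\subset\mathbb Q$, then $E_f(Q)\ll Q^{m-1}\log^2Q$.*
3. *If every irrational element of $\mathcal T$ has irrationality exponent $2$, then $E_f(Q)\ll_\varepsilon Q^{m-1+\varepsilon}$. This covers almost all endpoints. By Roth's theorem it also covers all endpoints with algebraic cosine, such as rational multiples of $\pi$.*
4. *Part 1 is optimal. For every positive function $\delta(Q)\to0$ there is an interval $I_1$ for which, with $k=1$, the remainder is not $O(\delta(Q)Q^m)$.*

### Method

As in [GG], we count lattice points in a region of coefficient space. We count the constant coefficient exactly, using the critical values of the polynomial as in Robinson's enumeration method [Ro]. This leaves sums of $\psi$ over the boundary. On the discriminant hypersurface, one van der Corput transformation makes the phase linear in all remaining coefficients. The frequencies at which no cancellation occurs give the term $Q^{m-1/2}$. Secondary terms caused by vanishing curvature are familiar from other lattice point problems; see [Ra].

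## 2. Tools

Implied constants may depend on $m$, $f$ and $\mathcal T$.

We use functions belonging to fixed semialgebraic families, in which quantities such as $Q$ and $t$ are parameters. By cell decomposition [vdD, Chapters 3 and 7], on any coordinate line such a function and its derivative are piecewise monotone, with $O(1)$ pieces. The total variation of each is therefore bounded by a constant times its supremum norm.

**Lemma 4.** *Let $w:\mathbb R^d\to\mathbb R$ belong to a fixed semialgebraic family, be supported in a cube of side $O(Q)$, and satisfy $|w|\le M$.*

*(a) For fixed $N$ and any $c\in\mathbb Z^d$, we have $\sum_{a\equiv c\ (N)}w(a)=N^{-d}\int w+O(MQ^{d-1})$.*

*(b) For $\xi\in\mathbb R^d$ and each $j$, we have $\sum_{a\in\mathbb Z^d}w(a)e(\xi\cdot a)\ll MQ^{d-1}/\|\xi_j\|$.*

*(c) If $w$ is Lipschitz with constant $O(1)$, then $\sum_{a\in\mathbb Z^d}w(a)=\int w+O(Q^{d-1})$.*

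*Proof.* In one variable, (a) and (b) follow by partial summation from the bound $O(M)$ for the variation. In (c), the difference between sum and integral is $\int\psi w'$. This is $O(1)$, since $\psi$ has a bounded primitive and $w'$ has variation $O(1)$.

In general, for (b) sum first over $a_j$. For (a) and (c), replace sums by integrals one coordinate at a time, as in Davenport [Da]. ∎

**Lemma 5** (Vaaler [Va]; see [GK, Theorem A.6]). *For each integer $K\ge1$ there are real numbers $c_h=1+O(h/K)$ such that, for all real $y$,*
$$\Big|\psi(y)+\sum_{h=1}^Kc_h\frac{\sin2\pi hy}{\pi h}\Big|\le\frac1{2K+2}\sum_{|h|\le K}\Big(1-\frac{|h|}{K+1}\Big)e(hy).$$

We also use truncated Poisson summation [GK, Lemma 3.5]. If $\phi$ is $C^2$ on a bounded interval $I$, $\phi'$ is decreasing, $H_1<\phi'<H_2$ and $H_2-H_1\ge2$, then
$$\sum_{y\in I\cap\mathbb Z}e(\phi(y))=\sum_{H_1\le n\le H_2}\int_Ie(\phi(y)-ny)\,dy+O(\log(H_2-H_1)).\tag{3}$$
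The implied constant is absolute, so the formula passes from compact intervals to open ones.

The next lemma is a van der Corput transformation that remains uniform near zeros of the second derivative.

**Lemma 6.** *Let $R$ be a real polynomial of degree $m+1$, and let $J\subset(-2,2)$ be an open interval on which $0<R''\le M$. Put $\chi_J(t)=\frac12(\mathbf 1_J(t+0)+\mathbf 1_J(t-0))$. Let $\varrho(t)$ be the distance from $t$ to the set consisting of all complex zeros of $R''$ and those endpoints of $J$ that differ from $t$. For every integer $h\ge1$,*
$$\sum_{\substack{t\in J\\R'(t)\in\mathbb Z}}e\big(h(R(t)-tR'(t))\big)=\sum_{|n|\le2h}\chi_J(n/h)\sqrt{\frac{|R''(n/h)|}h}\;e\Big(hR(n/h)-\frac18\Big)+\mathcal R,$$
*where*
$$\mathcal R\ll_m\log2h+\sum_{|n|\le3h}\min\Big(\sqrt{\frac Mh},\frac1{h\varrho(n/h)}\Big).$$

*Proof.* Put $y=-R'(t)$ and $\phi(y)=h(R(t)-tR'(t))$. Then $\phi'(y)=ht$, which decreases with $y$. By (3), the sum equals $\sum_{|n|\le3h}\mathcal I_n+O(\log2h)$, where
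$$\mathcal I_n=\int_JR''(t)e(\Phi(t))\,dt,\qquad\Phi(t)=hR(t)+(n-ht)R'(t).$$

Fix $n$ and write $t_0=n/h$, $\varrho=\varrho(t_0)$. Since $\Phi'(t)=-h(t-t_0)R''(t)$, we have
$$R''(t)e(\Phi(t))\,dt=-\frac{d\,e(\Phi(t))}{2\pi ih(t-t_0)}.$$
Integration by parts shows that the range $|t-t_0|\ge\delta$ contributes $O(1/(h\delta))$. Taking $\delta=(Mh)^{-1/2}$ and bounding the rest trivially gives $\mathcal I_n\ll\sqrt{M/h}$. The proposed main term satisfies the same bound.

It remains to obtain the error $O(1/(h\varrho))$ when $\varrho>0$. Take $\delta=\varrho/2$. Each of the intervals $(t_0-\delta,t_0)$ and $(t_0,t_0+\delta)$ is contained in $J$ or disjoint from $J$, and exactly $2\chi_J(t_0)$ of them are contained in $J$. Consider one that is.

Put $\lambda=R''(t_0)>0$. Factoring $R''$ shows that on this interval
$$R''(t)\asymp\lambda,\qquad R''(t)=\lambda\big(1+O(|t-t_0|/\varrho)\big).$$
Substitute $u=\int_{t_0}^t(z-t_0)R''(z)\,dz$. Then $u$ ranges over $(0,u_1)$ with $u_1\asymp\lambda\varrho^2$, and the integral becomes
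$$e(hR(t_0))\int_0^{u_1}\frac{e(-hu)}{|t-t_0|}\,du,\qquad\text{where}\quad\frac1{|t-t_0|}=\sqrt{\frac\lambda{2u}}+O(1/\varrho).$$
The last remainder lies in a fixed semialgebraic family. It therefore has variation $O(1/\varrho)$ and contributes $O(1/(h\varrho))$. Finally, the Fresnel integral gives
$$\int_0^{u_1}\sqrt{\frac\lambda{2u}}\,e(-hu)\,du=\frac12\sqrt{\frac\lambda h}\,e(-1/8)+O\Big(\frac1h\sqrt{\frac\lambda{u_1}}\Big),$$
and this error is also $O(1/(h\varrho))$. ∎

## 3. Proof of Theorem 2

### 3.1. Reduction to lattice points

Send $\alpha$ to the minimal polynomial of $\beta=\alpha+1/\alpha$. This identifies $\mathrm{Sal}_m(Q)$ with the irreducible integer polynomials
$$g(z)=z^{m+1}+a_mz^m+\dots+a_0=(z-\beta)P_x(z),\qquad x\in(-2,2)^m,\quad2<\beta\le Q':=Q+1/Q.$$
Here $x_j=2\cos\theta_j$, and all coefficients are $O(Q)$.

Only $O(1)$ irreducible $g$ have a root in $\mathcal T$. By linearity we may therefore assume that $f$ takes only the values $0$ and $1$. Let $\mathcal U$ be the open semialgebraic set of real polynomials $(z-\beta)P_x(z)$ with $\beta>2$, distinct $x_j\in(-2,2)\setminus\mathcal T$, and $f(x)=1$.

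A reducible integer polynomial in $\mathcal U$ has a monic irreducible factor with all roots in $(-2,2)\setminus\mathcal T$. There are $O(1)$ such factors. Each has degree at least $2$, since $0,\pm1\in\mathcal T$. If $\beta\le Q'$, there are $O(Q^{m-1})$ choices for the cofactor. Hence
$$N_f(Q)=\#\{g\in\mathcal U\cap\mathbb Z[z]:\beta\le Q'\}+O(Q^{m-1}).$$

Let $T=-a_m=\beta+s$ be the trace. Let $V(T)$ be the $m$-dimensional volume of the slice of $\{g\in\mathcal U:\beta\le Q'\}$ with trace $T$. Put $X=\lfloor Q\rfloor-2m$. For $T\le X$, the condition $\beta\le Q'$ is automatic. There are $O(1)$ nonempty integer slices with $T>X$, and by Lemma 4(a) each contains $V(T)+O(Q^{m-1})$ lattice points.

For $a=(a_1,\dots,a_m)$ put
$$G=G_a=z^{m+1}+a_mz^m+\dots+a_1z,\qquad Y_a=\{y\in\mathbb R:G_a+y\in\mathcal U\}.$$
The set $Y_a$ is a union of $O(1)$ bounded open intervals. An open interval $(b,b')$ contains exactly $b'-b+\psi(b)+\psi(-b')$ integers. Therefore
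$$N_f(Q)=\sum_{T>X}V(T)+\sum_{\substack{a\in\mathbb Z^m\\-a_m\le X}}\Big(|Y_a|+\sum_{(b,\eta)}\psi(\eta b)\Big)+O(Q^{m-1}).\tag{4}$$
Here $b$ runs over the endpoints of the components of $Y_a$, with $\eta=1$ for a left endpoint and $\eta=-1$ for a right endpoint. Only vectors $a=O(Q)$ contribute.

### 3.2. The lengths

We claim that the semialgebraic function $a\mapsto|Y_a|$ is Lipschitz with constant $O(1)$.

Given $a$ and $a'$, put $\delta=\max_{[-2,2]}|G_a-G_{a'}|\ll|a-a'|$. Cut $[-2,2]$ at the points of $\mathcal T$ and at the real critical points of both polynomials. Outside a set of $y$ of measure $O(\delta)$, the polynomials $G_a+y$ and $G_{a'}+y$ have the same nonzero sign at every cut point. Both are monotone between cut points. So their roots in $[-2,2]$ are simple, they have equally many roots in each component of $(-2,2)\setminus\mathcal T$, and they have the same sign at $2$. These data determine membership in $\mathcal U$, which proves the claim.

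For fixed $T\le X$, Lemma 4(c) now gives
$$\sum_{a_1,\dots,a_{m-1}}|Y_a|=V(T)+O(Q^{m-2}).$$
For $m=1$ this holds without error. Thus the terms of (4) not involving $\psi$ sum to $\sum_{T\in\mathbb Z}V(T)+O(Q^{m-1})$.

The map from roots $(\beta,x)$ to coefficients has Jacobian $|\Delta(x)|P_x(\beta)$. Hence
$$\sum_{T\in\mathbb Z}V(T)=\Big\langle f\sum_{\substack{\beta\in\mathbb Z-s\\2<\beta\le Q'}}P_x(\beta)\Big\rangle_m.$$
By Euler–Maclaurin summation, the inner sum is
$$\frac{Q^{m+1}}{m+1}-\Big(\frac sm+\psi(Q'+s)\Big)Q^m+O(Q^{m-1}).$$
Also $\int_{-2}^2|\psi(Q'+s)-\psi(Q+s)|\,dx_1\ll1/Q$. We obtain
$$\sum_{T\in\mathbb Z}V(T)=A(f)Q^{m+1}+\Psi_f(Q)Q^m+O(Q^{m-1}).\tag{5}$$

### 3.3. Classification of the endpoints

Call $a$ *generic* if the values $G_a(\tau)$, $\tau\in\mathcal T$, and the $m$ complex critical values of $G_a$, listed with multiplicity, are all distinct. The product of their squared differences is a polynomial in $a$. It is not identically zero, as $G=z^{m+1}+cz$ with large $c$ shows. Hence only $O(Q^{m-1})$ of the vectors in (4) are not generic.

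At an endpoint $b$ we have $G+b=(z-\beta)P_x(z)$ with $\beta\ge2$ and $x\in[-2,2]^m$. If $\beta=2$, then $a$ is bounded. If $\beta>2$, then $G+b$ has a root in $\mathcal T$ or a multiple root, since it lies on the boundary of $\mathcal U$.

So, apart from $O(Q^{m-1})$ terms of (4), each endpoint has exactly one of the following forms, with $\beta>2$.

- **Type I.** $G+b=(z-\tau)(z-\beta)P_x(z)$, where $\tau\in\mathcal T$ and $x_1,\dots,x_{m-1}$ are distinct points of $(-2,2)\setminus\mathcal T$.
- **Type II.** $G+b=(z-t)^2(z-\beta)P_x(z)$, where $t,x_1,\dots,x_{m-2}$ are distinct points of $(-2,2)\setminus\mathcal T$.

For a factorization of type I, $G'(\tau)$ has sign $-\sigma_\tau$. Adding a small constant of sign $\eta$ moves the root $\tau$ in the direction $\kappa=\eta\sigma_\tau$. The contribution to (4) is therefore
$$\sum_{\kappa=\pm1}f(\tau+\kappa0,x)\,\psi(-\kappa\sigma_\tau G(\tau)).\tag{6}$$

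For a factorization of type II,
$$G''(t)=2(t-\beta)P_x(t)\tag{7}$$
has sign $-\sigma_t$. The double root splits into two real roots exactly when $\eta=\sigma_t$. The contribution is
$$f(t,t,x)\,\psi(-\sigma_tG(t)).\tag{8}$$

Let $\Sigma_{\rm I}$ and $\Sigma_{\rm II}$ be the sums of (6) and (8) over all such factorizations with $a\in\mathbb Z^m$ and $-a_m\le X$, generic or not. Then
$$N_f(Q)=A(f)Q^{m+1}+\Psi_f(Q)Q^m+\Sigma_{\rm I}+\Sigma_{\rm II}+O(Q^{m-1}).\tag{9}$$

### 3.4. Endpoints of type I

Fix $\tau\in\mathcal T$ and signs $\kappa,\sigma$. Let $\mathcal A$ be the set of $a\in\mathbb R^m$ with $-a_m\le X$ for which $G_a-G_a(\tau)$ is of type I, with $\sigma_\tau=\sigma$ and $f(\tau+\kappa0,x)=1$.

The affine map from the coefficients of $(z-\beta)P_x(z)$ to $a$ is triangular with unit diagonal. Integrating over $2<\beta\le X-\tau-s$ gives
$$\operatorname{vol}\mathcal A=\frac{Q^m}m\big\langle f(\tau+\kappa0,x)\mathbf 1_{\sigma_\tau=\sigma}\big\rangle_{m-1}+O(Q^{m-1}).$$

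Suppose $\tau=p/q$. Then $G_a(\tau)\bmod1$ depends only on $a\bmod q^m$, and it is uniformly distributed on $(\tau^{m+1}+q^{-m}\mathbb Z)/\mathbb Z$. By the identity $\sum_{j\bmod N}\psi(y+j/N)=\psi(Ny)$, the mean of $\psi(-\kappa\sigma G_a(\tau))$ over the residue classes is $q^{-m}\psi(-\kappa\sigma p^{m+1}/q)$. Applying Lemma 4(a) in each class gives the corresponding term of $B(f)Q^m$, with error $O(Q^{m-1})$.

Suppose $\tau$ is irrational. Lemma 5, followed by Lemma 4(b) in the variable $a_1$, gives
$$\sum_{a\in\mathcal A\cap\mathbb Z^m}\psi(\pm G_a(\tau))\ll\frac{Q^m}K+Q^{m-1}\sum_{h\le K}\frac1{h\|h\tau\|}.$$

Together these give
$$\Sigma_{\rm I}=B(f)Q^m+O\big(Q^m/K+Q^{m-1}(1+D(K))\big).\tag{10}$$
If $m=1$, there are no endpoints of type II and the proof is complete. From now on $m\ge2$.

### 3.5. Endpoints of type II: the transformation

Write $G=R+a_1z$, where $R$ depends only on $r=(a_2,\dots,a_m)$. The unique monic polynomial of degree $m+1$ with these upper coefficients and a multiple root at $t$ is
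$$g_{r,t}(z)=R(z)-R(t)-R'(t)(z-t).$$
For $-a_m\le X$, let $J_r$ be the set of $t$ for which $g_{r,t}$ is of type II and $f(t,t,x)=1$. For $-a_m>X$, put $J_r=\emptyset$. We only consider $r$ with $J_r\ne\emptyset$, so $r=O(Q)$.

The set $J_r$ is open and has $O(1)$ components. On each component $0<|R''|\ll Q$, and $\sigma=\sigma_t=-\operatorname{sign}R''(t)$ is constant. Since $a_1=-R'(t)$,
$$\Sigma_{\rm II}=\sum_{r\in\mathbb Z^{m-1}}\ \sum_{\substack{t\in J_r\\R'(t)\in\mathbb Z}}\psi\big(-\sigma(R(t)-tR'(t))\big).$$
Let $S(h)$ be the same sum with $\psi(y)$ replaced by $e(hy)$. There are $O(Q^m)$ terms, so Lemma 5 gives
$$\Sigma_{\rm II}=-\sum_{h\le K}\frac{c_h\operatorname{Im}S(h)}{\pi h}+O\Big(\frac{Q^m}K+\frac1K\sum_{h\le K}|S(h)|\Big).\tag{11}$$

We apply Lemma 6 to $-\sigma R$ on each component of $J_r$, and average the errors over $r$. Let $\mathcal E_r$ consist of the complex zeros of $R''$ and those endpoints of components of $J_r$ that are not in $\mathcal T$.

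**Claim.** *Uniformly for $|t|\le3$ and $1/Q\le\delta\le1$,*
$$\#\{r\in\mathbb Z^{m-1}:J_r\ne\emptyset,\ \operatorname{dist}(t,\mathcal E_r)\le\delta\}\ll\delta Q^{m-1}.\tag{12}$$

*Proof.* If $R''$ has a zero within $\delta$ of $t$, then $R''(t)\ll\delta Q$. The coefficient of $a_2$ in $R''(t)$ is $2$. So there are $O(\delta Q)$ values of $a_2$ for each choice of the other coordinates.

Now let $u\notin\mathcal T$ be an endpoint with $|u-t|\le\delta$. By continuity,
$$g_{r,u}=(z-u)^2(z-\beta)P_x(z),\qquad2\le\beta\ll Q,\quad x\in[-2,2]^{m-2}.$$
This polynomial is not of type II, since otherwise a neighbourhood of $u$ would lie in $J_r$. If $\beta=2$, there are $O(1)$ possible $r$. Otherwise $m\ge3$ and, after relabelling, $x_1$ equals $u$, another $x_i$, or an element of $\mathcal T$.

Thus $r$ is the value of one of $O(1)$ polynomial maps in $u$, $\beta$ and $m-3$ of the $x_i$. These maps have derivatives $O(1)$ in $\beta$ and $O(Q)$ in the other variables. Cut the parameter range into boxes of side $1$ in $\beta$ and side $1/Q$ in the other variables. There are $O(\delta Q\cdot Q\cdot Q^{m-3})$ boxes, and each has an image of diameter $O(1)$. ∎

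Let $h\le Q$ and $t=n/h$ with $|n|\le3h$. The distance $\varrho(t)$ in Lemma 6 is at least the smaller of $\operatorname{dist}(t,\mathcal T\setminus\{t\})$ and $\operatorname{dist}(t,\mathcal E_r)$. Since $\sqrt{Q/h}\le Q/h$, the corresponding error term is
$$\ll\sum_{\tau\in\mathcal T\setminus\{t\}}\frac1{|n-h\tau|}+\frac1{h\max(1/Q,\operatorname{dist}(t,\mathcal E_r))}.$$
The first part, summed over $n$, is $O(\log2h+\sum_{\tau\in\mathcal T\setminus\mathbb Q}\|h\tau\|^{-1})$. The second part, summed over $r$, is $O(h^{-1}Q^{m-1}\log Q)$, by (12) and dyadic decomposition.

Put
$$w_{\sigma,t}(r)=\tfrac12\big(\mathbf 1_{J_r}(t+0)+\mathbf 1_{J_r}(t-0)\big)\,|R''(t)|^{1/2}\,\mathbf 1_{\sigma R''(t)<0}.$$
We have shown that
$$S(h)=h^{-1/2}\sum_{|n|\le2h}\sum_{\sigma=\pm1}\sum_rw_{\sigma,n/h}(r)\,e\Big(-\sigma hR(n/h)-\frac18\Big)+O\Big(Q^{m-1}\Big(\log Q+\sum_{\tau\in\mathcal T\setminus\mathbb Q}\frac1{\|h\tau\|}\Big)\Big).\tag{13}$$

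### 3.6. Endpoints of type II: the linear sums

The weights $w_{\sigma,t}$ form a semialgebraic family and are $O(Q^{1/2})$. The phase in (13) is affine in $r$, and the coefficient of $a_j$ is $-\sigma ht^j$. Write $t=n/h=p/q$, so that $q\mid h$.

**Terms with $q^m\nmid h$.** There is a unique $j\in\{2,\dots,m\}$ such that $h=\ell q^{j-1}$ with $\ell$ an integer not divisible by $q$. Then $ht^j=\ell p^j/q\notin\mathbb Z$. By Lemma 4(b), the sum over $r$ is $O(Q^{m-3/2}\|\ell p^j/q\|^{-1})$.

A reduced residue modulo $q$ has $O(\operatorname{div}(q))$ square roots, where $\operatorname{div}$ is the divisor function. Also, the sum of $\|\ell c/q\|^{-1}$ over $c\bmod q$ with $q\nmid\ell c$ is $O(q\log q)$. Using the trivial bound for $j\ge3$, we get
$$\sum_{\substack{|p|\le2q\\(p,q)=1}}\|\ell p^j/q\|^{-1}\ll\begin{cases}q\operatorname{div}(q)\log q,&j=2,\\q^2,&j\ge3.\end{cases}$$
Weight the absolute values of these terms of (13) by $1/h$ and sum over $h\le Q$. The total is
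$$\ll Q^{m-3/2}\sum_{\ell\ge1}\ell^{-3/2}\sum_{q\le Q}\Big(\frac{\operatorname{div}(q)\log q}{q^{1/2}}+\frac1q\Big)\ll Q^{m-1}\log^2Q.\tag{14}$$

**Terms with $h=\ell q^m$.** Here $hR(t)\equiv\ell p^{m+1}/q\pmod1$, independently of $r$.

For fixed $t$, the map from $r$ to the monic polynomial $g_{r,t}/(z-t)^2$ is affine and preserves volume. Discard the null set where this quotient has a multiple root or a root in $\mathcal T\cup\{t\}$. Then $w_{\sigma,t}(r)$ vanishes unless the quotient is $(z-\beta)P_x(z)$ with $x\in(-2,2)^{m-2}$ and $2<\beta\le X-2t-s$. In that case (7) gives
$$w_{\sigma,t}(r)=f^*(t,x)\sqrt{2(\beta-t)|P_x(t)|}\;\mathbf 1_{\sigma_t=\sigma}.$$
Integrate against the Jacobian $|\Delta(x)|P_x(\beta)$ and apply Lemma 4(a). Uniformly in $t\in[-2,2]$,
$$\sum_rw_{\sigma,t}(r)=\gamma_\sigma(t)Q^{m-1/2}+O(Q^{m-3/2}),$$
where
$$\gamma_\sigma(t)=\frac{2\sqrt2}{2m-1}\big\langle f^*(t,x)|P_x(t)|^{1/2}\mathbf 1_{\sigma_t=\sigma}\big\rangle_{m-2}.$$
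With the weight $1/h$, these errors total $O\big(Q^{m-3/2}\sum_{\ell,q}q(\ell q^m)^{-3/2}\big)=O(Q^{m-3/2})$.

**Conclusion.** Combining this with (13) and (14), we have $S(h)=Q^{m-1/2}S_0(h)+S_1(h)$, where
$$S_0(h)=h^{-1/2}\sum_{\substack{p/q\in[-2,2]\\q^m\mid h}}\ \sum_{\sigma=\pm1}\gamma_\sigma(p/q)\,e\Big(-\sigma h(p/q)^{m+1}-\frac18\Big)$$
and
$$\sum_{h\le K}\frac{|S_1(h)|}h\ll Q^{m-1}\big(\log^2Q+D(K)\big).$$
Since $|S_0(h)|\ll h^{-1/2}\sum_{q^2\mid h}q$, we have $\sum_{h\le H}|S_0(h)|\ll H^{1/2}\log2H$. Hence
$$\frac1K\sum_{h\le K}|S_0(h)|+\sum_{h>K}\frac{|S_0(h)|}h\ll K^{-1/2}\log2K.$$
In the contribution of $S_0$ to (11), we may therefore drop the error term, replace $c_h$ by $1$, and extend the sum to infinity. The cost is
$$\ll Q^{m-1/2}K^{-1/2}\log2K\ll Q^m/K+Q^{m-1}\log^2Q.$$
Writing $h=\ell q^m$ and using the definition of $Z$,
$$-\sum_{h\ge1}\frac{\operatorname{Im}S_0(h)}{\pi h}=-2\sqrt2\sum_{p/q\in[-2,2]}q^{-3m/2}\sum_{\sigma=\pm1}\gamma_\sigma(p/q)\,Z(-\sigma p^{m+1}/q)=C(f).$$
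Thus
$$\Sigma_{\rm II}=C(f)Q^{m-1/2}+O\big(Q^m/K+Q^{m-1}(\log^2Q+D(K))\big).$$
With (9) and (10), this proves Theorem 2. ∎

## 4. Proof of Corollary 3

For part 1, let first $Q\to\infty$ and then $K\to\infty$. For parts 2 and 3, take $K=\lfloor Q\rfloor$. In part 2, $D(K)=0$.

In part 3, each irrational $\tau\in\mathcal T$ satisfies $\|h\tau\|\gg h^{-1-\varepsilon}$. So the points $h\tau$, $0\le h\le2H$, are separated modulo $1$ by $\gg H^{-1-\varepsilon}$, and
$$\sum_{H\le h<2H}\|h\tau\|^{-1}\ll H^{1+\varepsilon}\log2H.$$
Dyadic summation gives $D(K)\ll K^{2\varepsilon}$.

For part 4, take $f_\tau(x)=\#\{j:x_j>\tau\}$ on $[-2,2]^m$, with $0<\tau<1$. Let $B_0(f_\tau)$ be the part of $B(f_\tau)$ coming from $0,\pm1,\pm2$, and put
$$F(\tau,Q)=Q^{-m}N_{f_\tau}(Q)-A(f_\tau)Q-\Psi_{f_\tau}(Q)-B_0(f_\tau).$$
The numbers $2\cos\theta_j$ are irrational. So, for fixed $Q$, the function $F(\cdot,Q)$ is continuous at each rational $\tau$. By part 1,
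$$\lim_{Q\to\infty}F(p/q,Q)=-\frac{\psi(p^{m+1}/q)}{mq^m}\langle\sigma_{p/q}\rangle_{m-1}.$$
Integrating over ordered variables shows that $\langle\sigma_\tau\rangle_{m-1}$ is a polynomial in $\tau\in[-2,2]$. It is positive at $\tau=2$. Also $\psi(p^{m+1}/q)\ne0$ for $q\ge3$. So the limit is nonzero for all but finitely many rationals in $(0,1)$.

For each $n$, consider the set of $\tau$ such that $|F(\tau,Q)|>\delta(Q)^{1/2}+Q^{-1/4}$ for some $Q>n$. By the above, it contains a dense open subset of $(0,1)$. By Baire's theorem, some irrational $\tau$ lies in all these sets. For this $\tau$ we have $F(\tau,Q)=Q^{-m}E_{f_\tau}(Q)+O(Q^{-1/2})$, and part 4 follows. ∎

## 5. Proof of Theorem 1

Take $f=1$ on $[-2,2]^m$ and $\mathcal T=\{0,\pm1,\pm2\}$. By symmetry $\langle s\rangle_m=0$, so $\Psi_f=\Psi_m$. Eight one-sided limits contribute to $B(f)$, each with $\psi=-\frac12$. Hence $B(f)=-4v_{m-1}/m=-4\omega_{m-1}$. Also $C(f)=C_m$. Part 1 now follows from Corollary 3(2).

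### 5.1. The periodic term

Put $L_d(z)=\langle e^{zs}\rangle_d$ and $\mu_d(n)=L_d(2\pi in)$. By the symmetry $x\mapsto-x$, the numbers $\mu_d(n)$ are real and even in $n$.

**Lemma 7.** *If $d\ge2$, then $\mu_d(n)\ne0$ for all sufficiently large integers $n$.*

*Proof.* We have $L_d(z)=\int_{\mathcal S}\Delta(x)e^{zs(x)}dx$, where $\mathcal S=\{2\ge x_1\ge\dots\ge x_d\ge-2\}$. Let $b_j$ be the vertex of $\mathcal S$ with $j$ coordinates equal to $2$, and put $j'=d-j$. The cone $\mathcal C_j=\{0\le u_1\le\dots\le u_j\}$ has Laplace transform
$$\Lambda_j(\xi_1,\dots,\xi_j)=\prod_{i=1}^j(\xi_i+\dots+\xi_j)^{-1}.$$
For $\xi$ with positive coordinates, the Hermite–Genocchi formula for divided differences of the exponential gives
$$\int_{\mathcal S}e^{\xi\cdot x}dx=\sum_{j=0}^de^{\xi\cdot b_j}\Lambda_j(\xi_1,\dots,\xi_j)\,\Lambda_{j'}(-\xi_d,\dots,-\xi_{j+1}).$$
Apply the operator $\Delta(\partial_\xi)$, set $\xi=(z,\dots,z)$, and use the homogeneity of the derivatives of $\Lambda_j$. We obtain $L_d(z)=\sum_je^{2(j-j')z}H_j(z)$, where
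$$H_j(z)=\frac{(-1)^{j'(j'+1)/2}}{z^{D_j}}\int_{\mathcal C_j\times\mathcal C_{j'}}|\Delta(u)\Delta(u')|\prod_{i,l}\Big(4-\frac{u_i-u'_l}z\Big)e^{-s(u)-s(u')}\,du\,du'$$
and
$$D_j=\frac{j(j+1)+j'(j'+1)}2=\frac{d^2+2d+(j-j')^2}4.$$
By analytic continuation this holds for all complex $z\ne0$. Note that $H_{j'}(z)=H_j(-z)$.

By scaling, the mean of $s(u)$ for the measure $|\Delta(u)|e^{-s(u)}du$ on $\mathcal C_j$ is $j(j+1)/2$. Hence, as $|z|\to\infty$,
$$H_j(z)=k_jz^{-D_j}\Big(1+\frac{jj'(j'-j)}{8z}+O(|z|^{-2})\Big),\qquad k_j\ne0.$$

At $z=2\pi in$ all the exponential factors equal $1$. If $d$ is even, the term $j=d/2$ dominates. If $d\ge3$ is odd, take $j=(d-1)/2$. Then $jj'(j'-j)\neq0$, so $H_j(z)+H_j(-z)$ has exact order $|z|^{-D_j}$ or $|z|^{-D_j-1}$. All other terms are $O(|z|^{-D_j-2})$. ∎

For $d=2$ the formula gives
$$L_2(z)=\frac{\sinh4z}{z^3}-\frac4{z^2},\qquad\mu_2(n)=\frac1{\pi^2n^2}.\tag{15}$$

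The image of the measure $\langle\cdot\rangle_m$ under $x\mapsto-s(x)\bmod1$ has a bounded density. So $\Psi_m$ is Lipschitz, and that density is $v_m+\Psi_m'$. The Fourier series of $\psi$ gives
$$\Psi_m(Q)=\sum_{n\ne0}\frac{\mu_m(n)}{2\pi in}e(nQ).\tag{16}$$
Lemma 7 now proves part 2. Equations (15) and (16) also give $\Psi_2(Q)=\frac23B_3(\{Q\})$.

### 5.2. Positivity of $C_m$

Put $d=m-2$ and $M(t)=\langle|P_x(t)|^{1/2}\rangle_d$, an even function of $t$. We have $Z(0)<0$ and $|Z|\le\sqrt2\,|Z(0)|$. For $q\ge2$ there are at most $4(q-1)$ reduced fractions $p/q$ in $[-2,2]$. So it suffices to show that
$$M(0)+2M(1)+M(2)>4\sqrt2\,\max_{[-2,2]}M\cdot\sum_{q\ge2}(q-1)q^{-3m/2}.\tag{17}$$
For $m=2$ we have $M=1$, and (17) follows from $\sqrt2(\zeta(2)-\zeta(3))<0.63$.

Let $m\ge3$ and put
$$c=\frac{v_{d+1}}{4v_d}=\prod_{j=1}^d\frac{2j}{2j+1}\ge\frac1{d+1}.$$
Selberg's formula [Se] states that $\int_{[0,1]^d}|\Delta(y)|\prod_i y_i^{a-1}\,dy$ equals $\prod_{j=0}^{d-1}\Gamma(a+\frac j2)/\Gamma(a+\frac{d+j+1}2)$ times a factor independent of $a$. Comparing $a=\frac32$ with $a=1$ gives
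$$\frac{M(2)}{v_d}=2^d\,\frac{\Gamma(1+\frac d2)\Gamma(\frac{d+3}2)}{\Gamma(d+\frac32)}=(d+1)c.$$

For a polynomial $P$ of degree $d$, Legendre expansion and Cauchy–Schwarz give $\max_{[-2,2]}|P|^2\le\frac14(d+1)^2\int_{-2}^2|P|^2$. It follows that $\max_{[-2,2]}|P|\le\frac14(d+1)^2\int_{-2}^2|P|$. Moreover $\langle\int_{-2}^2|P_x|\rangle_d=(d+1)v_{d+1}$. So, for $|t|\le 2$,
$$M(t)^2\le v_d\langle|P_x(t)|\rangle_d\le v_d^2(d+1)^3c\le(d+1)^2M(2)^2.$$
Thus (17) follows if
$$4\sqrt2\,(m-1)\sum_{q\ge2}(q-1)q^{-3m/2}<1.$$
The left side decreases for $m\ge3$. At $m=3$ it equals $8\sqrt2(\zeta(\frac72)-\zeta(\frac92))<0.82$. This proves part 3.

### 5.3. Optimality of the exponent

Fix an integer $n\ge1$, and write $\mu_d=\mu_d(n)$. We evaluate
$$W(Q)=\sum_{\alpha\in\mathrm{Sal}_m(Q)}e(n\alpha)$$
in two ways. Below, $p_1$ and $p_2$ denote continuous $1$-periodic functions of mean zero.

**First evaluation.** Let $\varphi(x)=e(-ns(x))$ on $(-2,2)^m$, extended by zero. Let $\nu$ be the complex measure on $(-2,2]$ given by $2\pi in\,e(-ny)\,dy$ plus a unit mass at $2$. Then $\nu((u,2])=e(-nu)$ for $-2<u<2$. Hence
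$$\varphi=\int f_y\,d\nu^{\otimes m}(y),$$
where $f_y$ is the symmetrization of the indicator of $\prod_i(-2,y_i)$.

For $|\nu|^{\otimes m}$-almost every $y$, each $y_i$ is irrational or equal to $2$. For such $y$, only $0,\pm1,\pm2$ contribute to $B(f_y)$, and Corollary 3(1) gives
$$Q^{-m}N_{f_y}(Q)-A(f_y)Q-\Psi_{f_y}(Q)-B(f_y)\longrightarrow0.$$
This expression is bounded uniformly in $y$ and $Q\ge2$. Indeed, the $f_y$ form one semialgebraic family, and only $O(Q^m)$ of the polynomials concerned are reducible. So Lemma 4(a) in $\mathbb R^{m+1}$ gives $N_{f_y}(Q)=A(f_y)Q^{m+1}+O(Q^m)$ uniformly. By dominated convergence,
$$N_\varphi(Q)=\frac{\mu_m}{m+1}Q^{m+1}+\Big(p_1(Q)-\frac{\langle s\varphi\rangle_m+4\mu_{m-1}}m\Big)Q^m+o(Q^m),$$
with $p_1(Q)=-\langle\varphi\,\psi(Q+s)\rangle_m$.

Since $\alpha+1/\alpha+s\in\mathbb Z$, we have $e(n\alpha)=\varphi(x)\big(1-2\pi in/\alpha+O_n(\alpha^{-2})\big)$. Partial summation gives
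$$W(Q)=\frac{\mu_m}{m+1}Q^{m+1}+\Big(p_1(Q)-\frac{\langle s\varphi\rangle_m+4\mu_{m-1}+2\pi in\mu_m}m\Big)Q^m+o(Q^m).\tag{18}$$

**Second evaluation.** Suppose that $E_m(Q)=o(Q^{m-1})$. Integration by parts then gives $\int_2^Qe(nu)\,dE_m(u)=o(Q^m)$. Hence
$$W(Q)=\int_2^Qe(nu)\Big(\big(v_m+\Psi_m'(u)\big)u^m+m\Psi_m(u)u^{m-1}\Big)du+o(Q^m).$$
If $F$ is bounded and $1$-periodic with mean $\bar F$, and $j\ge1$, then
$$\int_2^QF(u)u^j\,du=\frac{\bar FQ^{j+1}}{j+1}+F_1(Q)Q^j+O(Q^{j-1}),$$
where $F_1$ is the primitive of $F-\bar F$ with mean zero. By (16), the means of $e(nu)\Psi_m'(u)$ and $e(nu)\Psi_m(u)$ are $\mu_m$ and $-\mu_m/(2\pi in)$. Therefore
$$W(Q)=\frac{\mu_m}{m+1}Q^{m+1}+\Big(p_2(Q)-\frac{\mu_m}{2\pi in}\Big)Q^m+o(Q^m).\tag{19}$$

**Comparison.** The periodic coefficients of $Q^m$ in (18) and (19) must agree. Taking their means gives, for every $n\ge1$,
$$\langle s\,e(-ns)\rangle_m+4\mu_{m-1}(n)+2\pi in\,\mu_m(n)=\frac{m\,\mu_m(n)}{2\pi in}.\tag{20}$$
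The first term is purely imaginary, by the symmetry $x\mapsto-x$. Taking real parts gives $\mu_{m-1}(n)=0$ for all $n\ge1$. For $m\ge3$ this contradicts Lemma 7.

For $m=2$, (15) shows that $\langle s\,e(-ns)\rangle_2=L_2'(-2\pi in)=O(n^{-3})$. The left side of (20) is then $2i/(\pi n)+O(n^{-3})$, while the right side is $O(n^{-3})$. This is again a contradiction, and part 4 follows. ∎
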